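\documentclass[10pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\ol}{\overline}

\title[Potential diagonalisability via Wach modules]{Potential diagonalisability in weights at most $p$ via Wach modules}
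\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett asked whether a mod~$p$ representation of $G_K$ with a crystalline lift has a potentially diagonalisable one of the same Hodge--Tate weights. For cyclotomic-free representations and weights in $[0,p]$ he proved this when $K=\Qp$ and the dimension is at most five, and when $K/\Qp$ is unramified and all Jordan--H\"older factors are characters. We give a short proof of a stronger statement: for every prime $p$ and every unramified $K/\Qp$, all crystalline representations of $G_K$ with weights in $[0,p]$ are potentially diagonalisable. The proof is a matrix calculation with Wach modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K/\Qp$. Following \cite{BLGGT}, a crystalline representation of $G_K$ is called potentially diagonalisable if, over some finite extension of $K$, it shares an irreducible component of a crystalline lifting ring with a direct sum of characters. This is the hypothesis at $p$ in the automorphy lifting theorems of \cite{BLGGT}. With the weight part of Serre's conjecture in view, Bartlett \cite{Bar} posed the following problem.

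\begin{question}
Suppose $\ol\rho\colon G_K\to\GL_n(\ol{\F}_p)$ is the reduction of a crystalline representation with given Hodge--Tate weights. Is it the reduction of a potentially diagonalisable crystalline representation with those weights?
\end{question}

Assume from now on that $K/\Qp$ is unramified. Fontaine--Laffaille theory shows that every crystalline representation is potentially diagonalisable when the weights lie in $[0,p-2]$ \cite[Lemma 1.4.3]{BLGGT}, and Gao and Liu \cite{GL} extended this to $[0,p-1]$. For weights in $[0,p]$ the question was settled in dimension two by Gee, Liu and Savitt \cite{GLS}, and by Wang \cite{Wang} when $p=2$. The two main theorems of \cite{Bar} settle it for weights in $[0,p]$ when $\ol\rho$ is cyclotomic-free and either $K=\Qp$ and $n\leq5$, or all Jordan--H\"older factors of $\ol\rho$ are characters.

The closest result to ours is in Bartlett's later paper \cite{Bar20}. By studying the local geometry of a moduli space of Breuil--Kisin modules with a Galois condition, he shows that a crystalline representation with weights in $[0,p]$ is itself potentially diagonalisable, provided its semisimplified reduction is strongly cyclotomic-free. More recently Pham and Yin \cite{PY} have classified crystalline lattices in this range by Breuil--Kisin modules with a connection. Our proof uses none of these results on weights in $[0,p]$, and it needs no hypothesis on the reduction.

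\begin{theoremA}\label{main}
Let $p$ be any prime, $K/\Qp$ a finite unramified extension, and $\rho\colon G_K\to\GL_n(\ol{\mathbb Z}_p)$ a crystalline representation whose $\tau$-Hodge--Tate weights lie in $[0,p]$ for every embedding $\tau$ of $K$. Then $\rho$ is potentially diagonalisable.
\end{theoremA}

Taking $\rho'=\rho$ gives the next statement, which contains both main theorems of \cite{Bar}.\footnote{The lifts built in \cite{Bar} are successive extensions of induced representations. This feature of the construction is not part of those two theorems, and we make no claim about it.}

\begin{theoremA}\label{lifts}
Let $K/\Qp$ be finite and unramified and let $n\geq1$. If $\ol\rho\colon G_K\to\GL_n(\ol{\F}_p)$ has a crystalline lift $\rho$ with Hodge--Tate weights in $[0,p]$, then it has a potentially diagonalisable crystalline lift $\rho'$ with $\operatorname{HT}_\tau(\rho')=\operatorname{HT}_\tau(\rho)$ for all $\tau$.
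\end{theoremA}

The outline of the proof is that of \cite{BLGGT} and \cite{GL}. One makes $\ol\rho$ triangular by an unramified base change, removes unramified subrepresentations by induction, and connects $\rho$ to a triangular representation. Our contribution is a direct way to do the last step. In a suitable variable $x$, with $q=p+x$, we show that Frobenius on the Wach module of $\rho$ has matrix
$$
A\,q^{\mu}\,\bigl(1-q^{p-1}\varphi(Z)\bigr)^{-1}.
$$
Here $A$ is invertible, $q^\mu$ is diagonal, and the constant matrix $Z$ records the action of $\Gamma$ modulo $x^2$. We then show that $A$ can be deformed freely: Hensel's lemma recovers $Z$ from $A$, and a contraction recovers the whole action of $\Gamma$. Scaling the entries of $A$ below the diagonal to zero connects $\rho$ to a triangular representation.

Several ingredients have precedents. Passing to invariants under the subgroup of $\Gamma$ of order $p-1$ goes back to Fontaine \cite{Fon} and Wach \cite{Wach}. Building families of Wach modules by refining an approximate action of $\Gamma$ is the method of Berger, Li and Zhu \cite{BLZ}. The normal form is a Wach module counterpart of the structure theorem \cite[Theorem 4.22]{GLS} on which \cite{Bar} relies; here it has a short direct proof.

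The paper is arranged as follows. Section~\ref{sec:wach} states the classical results on Wach modules that we need. Section~\ref{sec:form} proves the normal form, and Section~\ref{sec:lift} shows that $A$ can be deformed. Section~\ref{sec:pd} deduces Theorem~\ref{main}.

\section{Wach modules}\label{sec:wach}

Throughout, $K/\Qp$ is unramified of degree $f$, with ring of integers $W$ and residue field $k$. Let $E/\Qp$ be a finite extension containing $K$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. The cyclotomic character $\chi$ identifies $\Gamma=\operatorname{Gal}(K(\zeta_{p^\infty})/K)$ with $\Zp^\times$. As in \cite{Bar}, $\chi$ has Hodge--Tate weight $-1$. \emph{Triangular} always means upper triangular.

\subsection{Rings}\label{rings}
Give $\Zp[[X]]$ the usual operators $\varphi(X)=(1+X)^p-1$ and $\gamma(X)=(1+X)^{\chi(\gamma)}-1$ for $\gamma\in\Gamma$. Let $\Delta\subset\Gamma$ be the subgroup of order $p-1$. The Lubin--Tate groups attached to $(1+X)^p-1$ and $T^p+pT$ are isomorphic \cite{LT}, so there is a coordinate $T\in X+X^2\Zp[[X]]$ with
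$$
\varphi(T)=T^p+pT,\qquad \delta(T)=\chi(\delta)T\quad(\delta\in\Delta).
$$
Put
$$
x=T^{p-1},\qquad q=\varphi(T)/T=p+x.
$$
Thus $q$ is a unit multiple of $\varphi(X)/X$. Since $\Gamma$ is abelian, $w_\gamma=\gamma(T)/T$ is a unit of $\Zp[[T]]^\Delta=\Zp[[x]]$, with constant term $\chi(\gamma)$. We have
\begin{equation}\label{formulas}
\varphi(x)=xq^{p-1},\qquad \gamma(x)=xw_\gamma^{p-1},\qquad \gamma(q)=q\,\varphi(w_\gamma)/w_\gamma.
\end{equation}
We record three consequences.
\begin{enumerate}
\item[(a)] $\gamma(x)\equiv\chi(\gamma)^{p-1}x \bmod x^2$, and $\gamma(q)/q$ is a unit congruent to $1$ modulo $x$.
\item[(b)] If $\gamma$ has infinite order, then so does the image of $\gamma(q)/q$ in $(\Zp[[x]]/q)^\times=\Zp^\times$. Indeed $x$ and $\gamma(x)$ both map to $-p$, so $w_\gamma$ maps to a root of unity, while $\varphi(w_\gamma)$ maps to $\chi(\gamma)$.
\item[(c)] $q^p$ divides $\varphi(x^2)$, because $2p-2\geq p$.
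\end{enumerate}

\begin{notation}
The letter $R$ denotes $\cO$ or $\cO[[t]]$, and $\fm_R$ is its maximal ideal. Set
$$
W_R=W\otimes_{\Zp}R=\prod_\tau R,\qquad S_R=W_R[[x]]=\prod_\tau R[[x]],
$$
where $\tau$ runs over the embeddings $K\to E$. Extend $\varphi$ and $\Gamma$ to $R$-linear operators on $S_R\subset W_R[[T]]$, with $\Gamma$ acting trivially on $W$ and $\varphi$ acting by Frobenius. Then $\Gamma$ preserves the $f$ factors and $\varphi$ permutes them cyclically. For a matrix $M$ over $S_R$ we write $M=M_0+M_1x+\cdots$, and $\ol M$ is its reduction modulo $\fm_R$.
\end{notation}

The rings $S_R/x^2$ and $S_R/q^i$ have no $p$-torsion. Congruences modulo $x^2$ or $q^i$ may therefore be read in $S_R[\frac1p]$, and we do so without comment. Note that $q$ is a unit in $S_R[\frac1p]/x^2$.

\subsection{Wach modules and Galois representations}
We only consider Wach modules of height at most $p$.

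\begin{definition}
A \emph{Wach module} over $R$ is a finite free $W_R[[T]]$-module $N$ with a semilinear endomorphism $\varphi$ and a commuting continuous semilinear action of $\Gamma$, such that $\Gamma$ acts trivially on $N/TN$ and the span of $\varphi(N)$ contains $q^pN$.
\end{definition}

Fontaine \cite{Fon} constructs an exact equivalence between \'etale $(\varphi,\Gamma)$-modules and continuous representations of $G_K$ on finitely generated $\Zp$-modules. Applied modulo each power of $\fm_R$, it gives such an equivalence with coefficients in $R$, which respects freeness, rank and passage to quotients of $R$; see \cite{Dee}. If $N$ is a Wach module of rank $n$ over $R$, then the $\fm_R$-adic completion of $N[\frac1T]$ is \'etale. So $N$ gives rise to a continuous representation $G_K\to\GL_n(R)$.

\begin{theorem}[Wach, Colmez, Berger]\label{berger}
A representation $\rho\colon G_K\to\GL_n(\cO)$ is crystalline with Hodge--Tate weights in $[0,p]$ if and only if it arises from a Wach module $N$ over $\cO$. In that case $(N/TN)[\frac1p]\cong D_{\operatorname{crys}}(\rho[\frac1p])$ as $\varphi$-modules.
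\end{theorem}

\begin{proof}
With $\Zp$-coefficients this is \cite[Proposition III.4.2 and Th\'eor\`eme III.4.4]{Ber}, where weights have the opposite sign. The ring $\cO$ acts on $N$ by functoriality. The $\tau$-components of $N/TN$ are $p$-torsion free, and they have equal rank because $\varphi$ is injective on $N/TN$. Lifting a basis shows that $N$ is free over $W_{\cO}[[T]]$.
\end{proof}

\subsection{Matrices}
We shall work in bases fixed by $\Delta$.

\begin{definition}
A \emph{Wach pair} $(P,G)$ over $R$ consists of a matrix $P\in\M_n(S_R)$ with $q^pP^{-1}\in\M_n(S_R)$ and a continuous map $\Gamma\to1+x\M_n(S_R)$, $\gamma\mapsto G_\gamma$, such that
\begin{equation}\label{pair}
G_{\gamma\gamma'}=G_\gamma\,\gamma(G_{\gamma'}),\qquad P\,\varphi(G_\gamma)=G_\gamma\,\gamma(P).
\end{equation}
\end{definition}

A Wach pair defines a Wach module with a basis $e$ satisfying $\varphi(e)=eP$ and $\gamma(e)=eG_\gamma$, and hence a representation of $G_K$. If $P$ and all $G_\gamma$ are triangular, then so is this representation in a suitable basis.

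\begin{lemma}\label{basis}
Let $\rho\colon G_K\to\GL_n(\cO)$ be crystalline with weights in $[0,p]$, and suppose $\ol\rho$ is triangular. Then $\rho$ arises from a Wach pair with triangular reduction.
\end{lemma}

\begin{proof}
Let $N$ be as in Theorem~\ref{berger}. The $(\varphi,\Gamma)$-module $(N/\varpi)[\frac1T]$ of $\ol\rho$ has a full flag stable under $\varphi$ and $\Gamma$. Since $\F[[T]]$ is a discrete valuation ring, intersecting with $N/\varpi$ gives a stable full flag of direct summands. Choose a basis of $N$ whose reduction is adapted to this flag, and average it over $\Delta$. Averaging changes nothing modulo $T$ and respects the flag, so we obtain a $\Delta$-fixed basis with adapted reduction. The matrices of $\varphi$ and $\gamma$ in this basis are fixed by $\Delta$, and so have entries in $S_{\cO}$.
\end{proof}

\section{A normal form}\label{sec:form}

In this section we show that the action of $\Gamma$ modulo $x^2$ controls the shape of Frobenius.

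\subsection{The first order term}

\begin{construction}
To $Z\in\M_n(W_R)$ attach the matrices
$$
Y=1+\frac{x}{p}Z\in\M_n(S_R[\tfrac1p]),\qquad U=1-q^{p-1}\varphi(Z)\in\GL_n(S_R).
$$
For $\gamma\in\Gamma$ let $\cG_\gamma(Z)$ be the set of $G\in\M_n(S_R)$ with $G\,\gamma(Y)\equiv Y\bmod x^2$. By \ref{rings}(a),
$$
\cG_\gamma(Z)=1-c(\gamma)xZ+x^2\M_n(S_R),\qquad c(\gamma)=\frac{\chi(\gamma)^{p-1}-1}{p}\in\Zp.
$$
\end{construction}

The next lemma is the main point of the proof. Although $Y$ has a denominator, $\varphi(Y)$ is integral modulo $q^p$.

\begin{lemma}\label{key}
If $G\in\cG_\gamma(Z)$ then $U^{-1}\varphi(G)\gamma(U)\equiv1\bmod q^p$.
\end{lemma}

\begin{proof}
Since $\varphi(x)=(q-p)q^{p-1}$ we have $\varphi(Y)=U+q^p\varphi(Z)/p$. Applying $\varphi$ to $G\gamma(Y)\equiv Y\bmod x^2$ and using \ref{rings}(c) therefore gives $\varphi(G)\gamma(U)\equiv U\bmod q^p$.
\end{proof}

\begin{lemma}\label{Z}
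For a Wach pair $(P,G)$ over $R$ there is a unique $Z\in\M_n(W_R)$ with $G_\gamma\in\cG_\gamma(Z)$ for all $\gamma$. It satisfies
\begin{equation}\label{congruence}
P\,\varphi(Y)\equiv YP_0 \bmod x^2.
\end{equation}
If the pair has triangular reduction then $\ol Z$ is triangular.
\end{lemma}

\begin{proof}
Let $z_\gamma$ be the coefficient of $x$ in $G_\gamma$. Then $z_{\gamma\gamma'}=z_\gamma+\chi(\gamma)^{p-1}z_{\gamma'}$. As $\Gamma$ is abelian it follows that $c(\gamma)z_{\gamma'}=c(\gamma')z_\gamma$. If $\chi(\gamma')=1+p$ then $c(\gamma')$ is a unit, so $Z=-z_{\gamma'}/c(\gamma')$ is the unique matrix required. This formula also proves the last assertion.

Modulo $x^2$ we have $\gamma(Y)\equiv G_\gamma^{-1}Y$, so \eqref{pair} shows that $Y^{-1}P\varphi(Y)$ is fixed by $\Gamma$ modulo $x^2$. By \ref{rings}(a) its coefficient of $x$ vanishes. Its constant term is $P_0$.
\end{proof}

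For a Wach pair, the letters $Z$, $Y$ and $U$ will always refer to this $Z$.

\subsection{The shape of Frobenius}
A \emph{weight} is a tuple $\mu=(\mu_1,\dots,\mu_n)$ with $\mu_i=(\mu_{i,\tau})_\tau\in\{0,\dots,p\}^f$. We write $q^\mu$ for the matrix whose $\tau$-component is $\operatorname{diag}(q^{\mu_{1,\tau}},\dots,q^{\mu_{n,\tau}})$, and likewise with other elements in place of $q$. We also write $\mu$ for $\operatorname{diag}(\mu_1,\dots,\mu_n)\in\M_n(W_R)$.

\begin{proposition}\label{shape}
Let $(P,G)$ be a Wach pair over $\cO$ with triangular reduction. After a change of basis which keeps the reduction triangular,
$$
P=A\,q^\mu\,U^{-1}
$$
for a weight $\mu$ and a matrix $A\in\GL_n(S_{\cO})$ with $\ol A$ triangular.
\end{proposition}

\begin{proof}
Put $Q=PU$. By \eqref{pair} and Lemma~\ref{key},
$$
G_\gamma\,\gamma(Q)=Q\cdot U^{-1}\varphi(G_\gamma)\gamma(U)\equiv Q\bmod q^p.
$$
Work for the moment in one factor $S=\cO[[x]]$ of $S_{\cO}$, and consider
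$$
L=q^pQ^{-1}S^n=\{v\in S^n\mid Qv\equiv0\bmod q^p\}.
$$
This module contains $q^pS^n$, and $S^n/L$ is $p$-torsion free. The congruence above shows that $L$ is stable under the coordinatewise action of $\Gamma$.

Fix $\gamma$ of infinite order. By \ref{rings}(b), it acts with distinct eigenvalues on the graded pieces of the $q$-adic filtration of $B=S[\frac1p]/q^p=E[q]/q^p$. Hence the ideal $qB$ is generated by an eigenvector $\ell$, and $B^n=\bigoplus_{i=0}^{p-1}\ell^iE^n$ is the decomposition of $B^n$ into eigenspaces. The image of $L[\frac1p]$ in $B^n$ is stable under $\gamma$ and under multiplication by $\ell$. It therefore equals $\bigoplus_{i=0}^{p-1}\ell^iF_i$ for some subspaces
$$
F_0\subset F_1\subset\dots\subset F_{p-1}\subset F_p:=E^n.
$$

Let $\ol F_i\subset\F^n$ be the reduction of $F_i\cap\cO^n$. Two filtrations of a vector space always have a common adapted basis. Applying this to $\ol F_\bullet$ and the standard flag gives a triangular $\ol h\in\GL_n(\F)$ such that each $\ol F_i$ is spanned by columns of $\ol h$. Define $\mu_j$ by letting $p-\mu_j$ be the least $i$ for which $\ol F_i$ contains the $j$-th column, and lift that column to $F_{p-\mu_j}\cap\cO^n$. This gives $h\in\GL_n(\cO)$ such that $F_i$ is spanned by the columns with $p-\mu_j\leq i$.

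The submodules $L$ and $h\,q^pq^{-\mu}S^n$ of $S^n$ both contain $q^pS^n$ and span the same subspace of $B^n$, so they agree after inverting $p$. Both have $p$-torsion free quotient, so they are equal. Thus $Qhq^{-\mu}\in\GL_n(S)$.

Doing this in every factor produces a weight $\mu$ and a matrix $h\in\GL_n(W_{\cO})$. Change basis by $g=\varphi^{-1}(h)$, which has triangular reduction. This replaces $P$, $Z$ and $U$ by $g^{-1}Ph$, $g^{-1}Zg$ and $h^{-1}Uh$, and so replaces $Q$ by $g^{-1}Qh$. In the new basis $A=PUq^{-\mu}$ lies in $\GL_n(S_{\cO})$, and $\ol A=\ol P\,\ol Ux^{-\mu}$ is triangular.
\end{proof}

\subsection{An equation for the first order term}
Given a weight $\mu$, put $\Theta(M)=p^p\cdot p^\mu Mp^{-\mu}$. This operator multiplies the $(i,j)$-entry of the $\tau$-component by $p^{p+\mu_{i,\tau}-\mu_{j,\tau}}$. The exponent is non-negative, so $\Theta$ acts on $\M_n(W_R)$ and on its quotient $\M_n(k\otimes_{\F_p}\F)$.

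\begin{lemma}\label{equation}
Let $A\in\GL_n(S_R)$ and $Z\in\M_n(W_R)$ be arbitrary, and set $P=Aq^\mu U^{-1}$. Then \eqref{congruence} holds if and only if
\begin{equation}\label{fixed}
Z=pA_1A_0^{-1}+A_0\Bigl(\mu+\Theta\bigl(\varphi(\psi(Z))\bigr)\Bigr)A_0^{-1},
\end{equation}
where $\psi(Z)=(Z-p^{p-2}Z^2)(1-p^{p-1}Z)^{-1}$.
\end{lemma}

\begin{proof}
Write $\widetilde Z=\varphi(Z)$, so that $\varphi(Y)\equiv1+p^{p-2}x\widetilde Z\bmod x^2$. The constant terms in \eqref{congruence} always agree, and the coefficients of $x$ agree exactly when
$$
Z=pP_1P_0^{-1}+p^{p-1}P_0\widetilde ZP_0^{-1}.
$$
As $U$ commutes with $\widetilde Z$ we have $P_0\widetilde ZP_0^{-1}=A_0p^\mu\widetilde Zp^{-\mu}A_0^{-1}$. The matrix $P_1P_0^{-1}$ is the value at $x=0$ of
$$
\frac{dP}{dx}P^{-1}=\frac{dA}{dx}A^{-1}+A\Bigl(\frac{\mu}{q}+(p-1)q^{p-2}\,q^\mu\widetilde ZU^{-1}q^{-\mu}\Bigr)A^{-1}.
$$
So the condition reads
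$$
Z=pA_1A_0^{-1}+A_0\Bigl(\mu+p^{p-1}\,p^\mu\widetilde Z(p-1+U_0)U_0^{-1}p^{-\mu}\Bigr)A_0^{-1}.
$$
Since $U_0=1-p^{p-1}\widetilde Z$ we have $p-1+U_0=p(1-p^{p-2}\widetilde Z)$, and this is \eqref{fixed}.
\end{proof}

\section{Lifting Wach pairs}\label{sec:lift}

Fix a Wach pair over $\cO$ in the form given by Proposition~\ref{shape}. We keep only its weight $\mu$ and the triangular matrices $\ol A$ and $\ol Z$. Our goal is to attach a Wach pair to every lift of $\ol A$.

\subsection{Nilpotence}
Throughout this section we assume:
\begin{equation}\label{nonzero}
\text{for every $i$ there is a $\tau$ with $\mu_{i,\tau}>0$.}
\end{equation}

\begin{lemma}\label{nilpotent}
Let $\cL$ be a finite sum of operators on $\M_n(k\otimes_{\F_p}\F)$ of the form
$$
M\mapsto C\,\Theta\bigl(D\,\varphi(M)\,D'\bigr)\,C'
$$
with $C,C',D,D'$ triangular. Then $\cL$ is nilpotent.
\end{lemma}

\begin{proof}
For each integer $d$, the matrices with $M_{ij}=0$ whenever $j-i<d$ form an $\cL$-stable subspace. Triangular matrices act on the graded pieces of this finite filtration through their diagonals. So on each graded piece $\cL$ acts entry by entry, as $M_{ij}\mapsto b_{ij}\varphi(M_{ij})$, where the $\tau$-component of $b_{ij}$ is a multiple of $p^{p+\mu_{i,\tau}-\mu_{j,\tau}}$. By \eqref{nonzero} some component of $b_{ij}$ is zero. As $\varphi$ permutes the $f$ components cyclically, $\cL^f$ vanishes on every graded piece.
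\end{proof}

\subsection{Constructing the lifts}

\begin{proposition}\label{lifting}
Let $A\in\GL_n(S_R)$ be any lift of $\ol A$. There is a unique Wach pair $(P,G)$ over $R$ whose matrix $Z$ lifts $\ol Z$ and which satisfies $P=Aq^\mu U^{-1}$. If $A$ is triangular then so is this pair.
\end{proposition}

\begin{proof}
\emph{Step 1: finding $Z$.} By Lemmas~\ref{Z} and~\ref{equation}, $Z$ has to solve \eqref{fixed}, and $\ol Z$ solves it modulo $\fm_R$. This is a system of $fn^2$ equations in the coordinates of $Z\in\M_n(W_R)=R^{fn^2}$, given by rational functions over $R$ with denominators congruent to $1$ modulo $p$. Modulo $\fm_R$, the derivative of the right-hand side at $\ol Z$ is
$$
M\mapsto\ol A_0\,\Theta\Bigl(\varphi\bigl(M-p^{p-2}(\ol ZM+M\ol Z)\bigr)\Bigr)\ol A_0^{-1}.
$$
This is nilpotent by Lemma~\ref{nilpotent}, so the Jacobian of the system is invertible. Hensel's lemma gives a unique solution $Z$ lifting $\ol Z$. If $A$ is triangular, then the right-hand side of \eqref{fixed} preserves the module of triangular matrices, and Hensel's lemma applied in that module shows that $Z$ is triangular.

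Set $P=Aq^\mu U^{-1}$. Then $P$ and $q^pP^{-1}$ have entries in $S_R$, and \eqref{congruence} holds by Lemma~\ref{equation}.

\emph{Step 2: an operator on $\cG_\gamma(Z)$.} By \eqref{pair}, $G_\gamma$ has to be a fixed point in $\cG_\gamma(Z)$ of
$$
\Phi_\gamma(G)=P\varphi(G)\gamma(P)^{-1}=A\,q^\mu\bigl(U^{-1}\varphi(G)\gamma(U)\bigr)\gamma(q)^{-\mu}\gamma(A)^{-1}.
$$
We claim that $\Phi_\gamma$ preserves $\cG_\gamma(Z)$. For $G\in\cG_\gamma(Z)$ the bracketed matrix is $1$ modulo $q^p$, by Lemma~\ref{key}. Since $\gamma(q)/q$ is a unit and the entries of $\mu$ lie in $[0,p]$, the matrix $\Phi_\gamma(G)$ has entries in $S_R$. Using \eqref{congruence} and its image under $\gamma$, we find
$$
\Phi_\gamma(G)\,\gamma(Y)P_0\equiv P\,\varphi\bigl(G\gamma(Y)\bigr)\equiv P\,\varphi(Y)\equiv YP_0\bmod x^2.
$$
As $P_0$ is invertible over $W_R[\frac1p]$, the claim follows.

\emph{Step 3: finding $G_\gamma$.} By \eqref{formulas} we have $\Phi_\gamma(G+x^2M)=\Phi_\gamma(G)+x^2\cL_\gamma(M)$, where
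$$
\cL_\gamma(M)=q^{2p-2}P\varphi(M)\gamma(P)^{-1}
$$
is a $\varphi$-semilinear endomorphism of $\M_n(S_R)$. The ideal $\fn=(\fm_R,x)$ of $S_R$ is $\varphi$-stable. Modulo $\fn$ both $U$ and $\gamma(q)/q$ are $1$, so $\cL_\gamma$ reduces to
$$
M\mapsto p^{p-2}\,\ol A_0\,\Theta(\varphi(M))\,\ol A_0^{-1}.
$$
This operator does not depend on $\gamma$, and it is nilpotent by Lemma~\ref{nilpotent}. By semilinearity there is an $m$ such that $\cL_\gamma^m$ maps $\fn^a\M_n(S_R)$ into $\fn^{a+1}\M_n(S_R)$ for all $a\geq0$ and all $\gamma$. Hence $\Phi_\gamma$ has a unique fixed point in $\cG_\gamma(Z)$, namely
$$
G_\gamma=\lim_{j\to\infty}\Phi_\gamma^j\bigl(1-c(\gamma)xZ\bigr).
$$
Each iterate is continuous in $\gamma$ and the convergence is uniform, so $\gamma\mapsto G_\gamma$ is continuous. If $A$ is triangular then so are $Z$, $P$ and all the iterates.

Finally, $G_\gamma\gamma(G_{\gamma'})$ lies in $\cG_{\gamma\gamma'}(Z)$ and satisfies
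$$
P\varphi\bigl(G_\gamma\gamma(G_{\gamma'})\bigr)=G_\gamma\,\gamma\bigl(P\varphi(G_{\gamma'})\bigr)=G_\gamma\gamma(G_{\gamma'})\cdot\gamma\gamma'(P).
$$
By uniqueness of the fixed point it equals $G_{\gamma\gamma'}$. So $(P,G)$ is a Wach pair.
\end{proof}

\section{Potential diagonalisability}\label{sec:pd}

For $\ol\rho\colon G_K\to\GL_n(\F)$ let $R^\square$ be the universal lifting ring over $\cO$. Given a collection $\mathbf v$ of labelled Hodge--Tate weights, Kisin \cite{Kis} constructs a reduced $\cO$-flat quotient $R^{\mathbf v}$ of $R^\square$ whose $\ol{\mathbb Q}_p$-points are the crystalline lifts with weights $\mathbf v$. Two lifts on a common irreducible component of $\operatorname{Spec}(R^{\mathbf v}\otimes_{\cO}\ol{\mathbb Q}_p)$ are said to \emph{connect}. We need two formal properties from \cite[\S1.4]{BLGGT}.
\begin{itemize}
\item Potential diagonalisability can be checked over a finite extension of $K$. If two crystalline representations connect and one is potentially diagonalisable, then so is the other.
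\item Potential diagonalisability depends only on the underlying $\ol{\mathbb Q}_p$-representation. It holds for a crystalline representation with a $G_K$-stable filtration whose graded pieces are potentially diagonalisable (see also \cite[Lemma 2.1.2]{GL}). In particular it holds for triangular crystalline representations.
\end{itemize}

\subsection{Connecting to a triangular representation}

\begin{proposition}\label{connect}
Let $\rho\colon G_K\to\GL_n(\cO)$ be crystalline with weights in $[0,p]$. Suppose that $\ol\rho$ is triangular and that $\rho[\frac1p]$ has no non-zero unramified subrepresentation. Then $\rho$ connects to a crystalline representation which is triangular in some basis.
\end{proposition}

\begin{proof}
By Lemma~\ref{basis} and Proposition~\ref{shape}, $\rho$ arises from a Wach pair with $P=Aq^\mu U^{-1}$ and with $\ol A$ and $\ol Z$ triangular. Let $N$ be the corresponding Wach module.

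We check \eqref{nonzero} by the slope argument of \cite{GL}. Suppose $\mu_{i,\tau}=0$ for all $\tau$. Then the $i$-th diagonal entry of the triangular matrix $\ol P_0$ is a unit, so $\varphi$ is not nilpotent on $N/(\varpi,T)N$. By Theorem~\ref{berger} the slope zero part $D^0$ of $D_{\operatorname{crys}}(\rho[\frac1p])$ is non-zero. The weights are non-negative, so weak admissibility gives $0\leq t_H(D^0)\leq t_N(D^0)=0$. Thus $D^0$ is a weakly admissible subobject with all weights zero. It corresponds to a crystalline subrepresentation with all weights zero \cite{CF}, and such a representation is unramified. This contradicts the hypothesis.

Write $A=A^++\varpi A^-$ with $A^\pm\in\M_n(S_{\cO})$ and $A^+$ triangular. Apply Proposition~\ref{lifting}, with $R=\cO[[t]]$, to the lift
$$
A^++tA^-\in\GL_n(S_R)
$$
of $\ol A$. The resulting Wach pair gives a representation $r\colon G_K\to\GL_n(\cO[[t]])$. For $a\in\varpi\cO$, the specialisation $r_a$ at $t=a$ arises from a Wach pair over $\cO$, and so is crystalline with weights in $[0,p]$ by Theorem~\ref{berger}. By uniqueness, this pair is the one which Proposition~\ref{lifting} attaches to $A^++aA^-$. Hence $r_0$ is triangular in some basis, and $r_\varpi\cong\rho$. After conjugating $r$ we may assume $r_\varpi=\rho$.

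There are only finitely many collections of weights in $[0,p]$, so one of them, say $\mathbf v$, occurs for infinitely many $a$. A non-zero element of $\cO[[t]]$ has finitely many zeros in $\varpi\cO$. The map $R^\square\to\cO[[t]]$ classifying $r$ therefore factors through $R^{\mathbf v}$. Since $\cO[[t]]\otimes_{\cO}\ol{\mathbb Q}_p$ is a domain, $r_\varpi$ and $r_0$ lie on a common irreducible component of $\operatorname{Spec}(R^{\mathbf v}\otimes_{\cO}\ol{\mathbb Q}_p)$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{lifts}]
It suffices to prove Theorem~\ref{main}. We use induction on $n$, for all unramified $K$ at once; the case $n=1$ is trivial. Choose $E$ so that $\rho$ takes values in $\GL_n(\cO)$.

After replacing $K$ by a finite unramified extension we may assume that $G_K$ and its inertia subgroup have the same image under $\ol\rho$. This image is then an extension of a cyclic group by a normal $p$-group, so its irreducible representations over $\ol{\F}_p$ are characters. After enlarging $E$ and conjugating, we may therefore assume that $\ol\rho$ is triangular.

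If $\rho[\frac1p]$ has a non-zero unramified subrepresentation, then $\rho\otimes_{\cO}\ol{\mathbb Q}_p$ has a $G_K$-stable line. The quotient by this line is potentially diagonalisable by induction, and hence so is $\rho$. Otherwise Proposition~\ref{connect} connects $\rho$ to a triangular crystalline representation, and again $\rho$ is potentially diagonalisable.
\end{proof}

\end{document}
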